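\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hatc}{\hat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[An elementary counterexample to the rigidity conjecture]
{An elementary counterexample to the rigidity conjecture for circle domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rajala disproved the \emph{rigidity conjecture} of He and Schramm by showing
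that the boundary of a rigid circle domain need not be conformally removable.
We give a short, self-contained proof of his theorem.

Non-removability is witnessed by an explicit homeomorphism, and rigidity
follows from Green's formula and the area theorem. The argument uses no
quasiconformal maps, Schottky groups, conformal modulus or capacity. In
particular, it does not depend on the theorems of Wu and Ntalampekos on which
the original proof rests.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{circle domain} is a domain $\Omega\subset\hatc$ whose boundary
components are all circles or points. It is \emph{rigid} if the only conformal
maps from $\Omega$ onto circle domains are restrictions of M\"obius
transformations. A compact set $K\subset\hatc$ is \emph{conformally removable}
if the only homeomorphisms of $\hatc$ that are conformal off $K$ are M\"obius
transformations.

Finitely connected circle domains are rigid by a theorem of Koebe. He and
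Schramm extended this to countably connected domains \cite{HS93} and to
boundaries of $\sigma$-finite length \cite{HS94}; see \cite{NY20,Nta23} for
later criteria. They conjectured in \cite{HS94} that $\Omega$ is rigid exactly
when $\partial\Omega$ is removable. A proof that removability implies rigidity
was recently announced by OpenAI \cite{OAI26}; see also \cite{Nta26}. The
opposite implication is false, and the purpose of this paper is to give a
simpler proof of that fact.

\begin{theorem}[Rajala \cite{Raj25}]\label{thm:main}
There exists a rigid circle domain $\Omega\subset\hatc$ whose boundary is not
conformally removable. In fact, $\partial\Omega$ contains a Cantor set which is
not conformally removable.
\end{theorem}

The only earlier proof we know of is the one in \cite{Raj25}, which is also
outlined in the survey \cite{NY26}. There the complement of $\Omega$ consists
of a product of a thick and a thin Cantor set, together with countably many
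disks. The product is non-removable by a capacity estimate and a theorem of Wu
\cite{Wu98}. To prove rigidity, Rajala extends a given conformal map to
$\overline\Omega$ by modulus estimates, and then to $\hatc$ by the Schottky
group of $\Omega$. He bounds the eccentric distortion of the extension and
concludes with Ntalampekos' metric characterization of quasiconformality
\cite{Nta24}.

We keep Rajala's geometric idea, which is to enclose the product set, at a
sequence of scales, between rows of almost touching disks. The analysis is
replaced as follows. We extend a conformal map $f(z)=z+O(1)$ between circle
domains \emph{radially} to each complementary disk. If a disk $D$ of radius $r$
corresponds to a disk of radius $r'$, then the extension satisfies
\[
\int_D|f_z|\,dA=\pi rr',
\]
however large its distortion may be. Together with Green's formula, this shows
that the image of a large circle encloses at least as much area as the circle
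itself. By the area theorem, $f$ is a translation. We never need to extend $f$
to the Cantor set.

This argument requires only that the thick factor contain no rational numbers.
We can therefore define that factor first, by a formula which makes
non-removability easy to check directly.

Several other ingredients have precedents. A comparison of flux with source and
target areas is also the last step of \cite{OAI26}, where the flux inequality
is derived from removability. Weighting complementary components by their sizes
in a length--area estimate is the idea behind Schramm's transboundary extremal
length \cite{Sch95}. Our non-M\"obius homeomorphism is an average of translates
of a map that is conformal off a linear set. This is Wu's scheme, as described
in \cite[Section~1]{Raj25}, except that we write down the map to be averaged
instead of obtaining it from the work of Ahlfors and Beurling \cite{AB50}. For
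this we use two classical devices: a logarithmic potential with a dense set of
poles, and the Noshiro--Warschawski univalence argument.

\section{Proof of Theorem \ref{thm:main}: Construction of $\Omega$}

We identify $\C$ with $\R\times\R$ and write $|A|$ for the area of a set
$A\subset\C$.

\subsection{The thick set}\label{sec:thick}

Let $q_1,q_2,\ldots$ be an enumeration of $\mathbb Q$. For $\im z\geq0$, put
\begin{equation}\label{eq:u}
u(z)=\log\frac{5}{|z+i|}
+\sum_{n=1}^\infty2^{-n}\log\frac{|z-q_n|}{|z+i|\,|q_n+i|}.
\end{equation}
The terms of the series are non-positive, because
\[
|z-q_n|^2\leq(1+|z|^2)(1+q_n^2)\leq|z+i|^2|q_n+i|^2.
\]
Hence $u$ is upper semicontinuous, with values in $[-\infty,\log5]$, and it is
negative for $|z|>5$. Also $u(q_n)=-\infty$ for every $n$. Thus
\[
F=\{x\in\R:\ u(x)\geq0\}
\]
is a compact set which contains no rational numbers. The bounded function
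$\rho=\max\{u|_\R,0\}$ vanishes off $F$, so
\[
\phi(z)=3z+\frac1\pi\int_\R\frac{\rho(x)}{x-z}\,dx
\]
is holomorphic on $\C\setminus F$.

\begin{lemma}\label{lem:phi}
We have $\int_\R\rho\,dx>0$; in particular $F\neq\emptyset$. The map $\phi$ is
bounded on bounded subsets of $\C\setminus F$, and
\begin{equation}\label{eq:monotone}
\re\frac{\phi(z)-\phi(w)}{z-w}\geq1
\quad\text{for all distinct }z,w\in\C\setminus F.
\end{equation}
\end{lemma}

\begin{proof}
For $y>0$, let $P_y(x)=y/(\pi(x^2+y^2))$ be the Poisson kernel and let
$v(x+iy)=(P_y*\rho)(x)$. Then $\im\phi=3y+v$ in the upper half-plane.

If $\im a\leq0$, then $\log|z-a|$ is the Poisson integral of its boundary
values. By monotone convergence the same is true of $u$, and so $v\geq u$. In
particular $v(i)\geq u(i)=\log\frac54>0$, which proves the first claim.

Since $|x+iy-q_n|\geq|x-q_n|$ and $|x+iy+i|\leq(1+y)|x+i|$, formula
\eqref{eq:u} gives $u(x+iy)\geq u(x)-2y$. As $v\geq\max\{u,0\}$, it follows
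that
\[
P_\eta*\rho\geq\rho-2\eta\quad\text{for every }\eta>0.
\]
Convolving with $P_y$ and using $P_y*P_\eta=P_{y+\eta}$, we get
$\partial v/\partial y\geq-2$. Therefore
$\re\phi'=3+\partial v/\partial y\geq1$ in the upper half-plane. By the
symmetry $\phi(\bar z)=\overline{\phi(z)}$ and continuity, $\re\phi'\geq1$ on
all of $\C\setminus F$.

If the segment $[z,w]$ misses $F$, then the quotient in \eqref{eq:monotone} is
the mean of $\phi'$ over $[z,w]$, and \eqref{eq:monotone} holds. Such pairs
$(z,w)$ are dense, because $F$ is nowhere dense in $\R$. This proves
\eqref{eq:monotone} in general.

In particular, $\phi$ is injective. It has a pole at $\infty$, so for each
large $R$ it maps $\{|z|>R\}$ onto a punctured neighborhood of $\infty$. The
values of $\phi$ on $\{|z|\leq R\}\setminus F$ avoid this neighborhood and are
therefore bounded.
\end{proof}

\subsection{Squares and disks}\label{sec:squares}

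Let $s_1=1$. Since $F$ is compact and disjoint from $\mathbb Q$, we can
successively choose positive \emph{rational} numbers $s_2,s_3,\ldots$ with
\begin{equation}\label{eq:scales}
100\,s_{k+1}\leq\dist(F,s_k\mathbb Z).
\end{equation}
Then $s_{k+1}\leq s_k/200$ and $\sum_{j>k}s_j<2s_{k+1}$. Allowing all choices
of signs, we set
\[
E_k=\Big\{\sum_{j=1}^k\pm s_j\Big\},\quad
E=\Big\{\sum_{j=1}^\infty\pm s_j\Big\},\quad
K_k=F\times E_k,\quad K=F\times E.
\]
The $2^k$ points of $E_k$ are at least $2s_k$ apart, and both $E$ and $K$ are
Cantor sets.

Let $\cQ_k$ consist of those squares
\[
[ms_k,(m+1)s_k]\times\Big[e-\frac{s_k}2,e+\frac{s_k}2\Big],
\qquad m\in\mathbb Z,\ e\in E_k,
\]
which meet $K_k$. They cover $K_k$, and their total area satisfies
\begin{equation}\label{eq:smallarea}
s_k^2\,\#\cQ_k\leq2^ks_k(\diam F+2)\to0\quad\text{as }k\to\infty.
\end{equation}
We call their vertices the \emph{vertices of level $k$}. Let $\cD_k$ consist of
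the closed disks of radius
\[
\frac{s_k}2-5s_{k+1}
\]
centered at these vertices, and let $\cD=\bigcup_k\cD_k$. See Figure
\ref{fig:row}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\foreach \x in {0,2,4,6}{
  \foreach \y in {-1,1}{\draw[fill=black!10] (\x,\y) circle (.9);}
  \draw[dashed] (\x,-1) -- (\x,1);
}
\draw[dashed] (0,-1) -- (6,-1);
\draw[dashed] (0,1) -- (6,1);
\foreach \x in {0,2,4}{\draw[very thick] (\x+.3,0) -- (\x+1.7,0);}
\end{tikzpicture}
\caption{Three squares of $\cQ_k$ and the disks at their vertices, not to
scale. Inside these squares, $K$ and all later disks stay close to the thick
segments.}
\label{fig:row}
\end{figure}

The different levels are kept apart by the sets
\[
U_k=\{z\in\C:\ \dist(z,K_k)\leq4s_{k+1}\}.
\]

\begin{lemma}\label{lem:geometry}
The following hold for every $k\geq1$.
\begin{itemize}
\item[(i)] If $S$ is a side of a square in $\cQ_k$, then
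$\dist(S,K_k)\geq100s_{k+1}$. Every vertex of level $k$, other than the
endpoints of $S$, is at distance at least $s_k$ from $S$.
\item[(ii)] The disks in $\cD_k$ are pairwise disjoint and do not meet $U_k$.
\item[(iii)] The set $U_k$ contains $K$. For $j>k$, it also contains the
$\frac{s_j}2$-neighborhood of every square in $\cQ_j$, and hence every disk in
$\cD_j$.
\end{itemize}
\end{lemma}

\begin{proof}
The squares of $\cQ_k$ lie in horizontal rows which are at least $s_k$ apart.
This gives the second claim in (i). It also shows that horizontal sides, and in
particular vertices, are at distance at least $s_k/2\geq100s_{k+1}$ from $K_k$.
Vertical sides are handled by \eqref{eq:scales}. Thus (i) holds, and (ii)
follows from the choice of the radius.

If $j>k$, then the $\frac{s_j}2$-neighborhood of a square in $\cQ_j$ lies
within distance $(\sqrt2+\frac12)s_j<2s_{k+1}$ of $K_j$. Both $K_j$ and $K$ lie
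within distance $2s_{k+1}$ of $K_k$. This proves (iii).
\end{proof}

\subsection{The domain $\Omega$}

We define
\[
\Omega=\hatc\setminus\Big(K\cup\bigcup_{D\in\cD}D\Big).
\]

\begin{lemma}\label{lem:domain}
The set $\Omega$ is a circle domain. Its boundary components are the points of
$K$ and the circles $\partial D$, $D\in\cD$. Each of these circles has positive
distance from the rest of $\partial\Omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:geometry}, the disks in $\cD$ are disjoint from each other
and from $K$. The finitely many disks in $\cD_k$ lie within distance $3s_k$ of
$K$, and every point of $K$ is within distance $3s_k$ of one of them. So the
disks accumulate precisely on $K$. As $K$ is compact and totally disconnected,
$\Omega$ is open and its boundary is as described.

It remains to check connectedness. Since $K$ is a product, every
$z\in\Omega\cap\C$ lies on a horizontal or vertical line which misses $K$. This
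line meets only finitely many disks. Making a detour around each of them, we
obtain a path from $z$ to $\infty$ in $\Omega$.
\end{proof}

\subsection{Non-removability of $\partial\Omega$}

\begin{theorem}\label{thm:nonremovable}
Neither $K$ nor $\partial\Omega$ is conformally removable.
\end{theorem}

\begin{proof}
Let $\mu$ be a probability measure on the Cantor set $E$ without atoms, and put
\[
h(z)=\int_E\phi(z-it)\,d\mu(t),\qquad z\in\C.
\]
Given $z_0\in\C$, the function $z\mapsto\phi(z-it)$ is defined and continuous
at $z_0$ for every $t\neq\im z_0$, and so for $\mu$-almost every $t$. By Lemma
\ref{lem:phi} and dominated convergence, $h$ is continuous on $\C$. It is
holomorphic off $K$, since $\dist(z-it,F)\geq\dist(z,K)$ for $t\in E$.

Integrating \eqref{eq:monotone} gives $|h(z)-h(w)|\geq|z-w|$ for all
$z,w\in\C$. With $h(\infty)=\infty$, the map $h$ is thus a continuous injection
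of $\hatc$ into itself, and hence a homeomorphism of $\hatc$ by invariance of
domain. It is conformal off $K$, and in particular off $\partial\Omega$.
Finally, for some constant $c$,
\[
h(z)=3z+c-\frac1{\pi z}\int_\R\rho\,dx+O(|z|^{-2})\quad\text{as }z\to\infty.
\]
The integral is positive, so $h$ is not affine. Since $h$ fixes $\infty$, it is
not a M\"obius transformation.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Rigidity of $\Omega$}

In view of Lemma \ref{lem:domain} and Theorem \ref{thm:nonremovable}, the
following result completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:rigid}
The circle domain $\Omega$ is rigid.
\end{theorem}

Fix a conformal map $f$ from $\Omega$ onto a circle domain $\Omega'$. After
composing with a M\"obius transformation, we have
\begin{equation}\label{eq:laurent}
f(z)=z+\sum_{n=1}^\infty a_nz^{-n}
\end{equation}
near $\infty$. We will show that every $a_n$ vanishes, by applying Green's
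formula outside small squares that cover $K$.

\subsection{Surrounding squares}

For $Q\in\cQ_k$ and $0\leq t\leq s_{k+1}$, let
\[
Q^t=Q+(1+i)t.
\]

\begin{lemma}\label{lem:shift}
Let $0\leq t\leq s_{k+1}$. The interiors of the squares $Q^t$, $Q\in\cQ_k$,
cover $K$. Each side of $Q^t$ consists of a middle segment in $\Omega$, of
length at most $14s_{k+1}$, and two end segments, which lie in the disks of
$\cD_k$ centered at the corresponding vertices of $Q$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:geometry} throughout. The shift moves points by less than
$2s_{k+1}$, so by (i) the set $U_k$ is covered by the squares $Q^t$ and misses
their boundaries. By (iii), this proves the first claim, and shows that
$\partial Q^t$ misses $K$ and the disks in $\cD_j$ for $j>k$. If $j<k$, then
$Q^t\subset U_j$ by (iii), so $Q^t$ misses the disks in $\cD_j$ by (ii).

Now let $S$ be a side of $Q$. By (i), the only disks of $\cD_k$ which
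$S+(1+i)t$ can meet are the two centered at the endpoints of $S$. A point of
$S$ within distance $s_k/2-7s_{k+1}$ of an endpoint remains in the
corresponding disk after the shift. The second claim follows, since disks are
convex.
\end{proof}

We fix a disk $B=\{|z|<R\}$ which contains $\hatc\setminus\Omega$ and all the
squares $Q^t$ of all levels. Let $B'$ be the bounded domain enclosed by the
Jordan curve $f(\partial B)$, so that $f(\hatc\setminus B)=\hatc\setminus B'$.

\subsection{Radial extension of $f$}

A conformal map between two domains induces a bijection between their boundary
components, which sends each component to the cluster set of the map on it; see
e.g.\ \cite[Section~3]{NY20}. Let $D\in\cD$. The circle $\partial D$ is
isolated in $\partial\Omega$. It cannot correspond to a point, since $f$ would
then have constant boundary values on $\partial D$ and be constant. Thus it
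corresponds to a circle, which bounds a closed disk
$D'\subset\C\setminus\Omega'$. By the Schwarz reflection principle, $f$ extends
to a smooth, sense-preserving diffeomorphism $\partial D\to\partial D'$.

The disks $D'$ and the set $f(B\cap\Omega)$ are pairwise disjoint subsets of
$B'$. Therefore
\begin{equation}\label{eq:target}
\int_{B\cap\Omega}|f'|^2\,dA+\sum_{D\in\cD}|D'|\leq|B'|.
\end{equation}

Let $c,c'$ be the centers and $r,r'$ the radii of $D,D'$. We can write
$f(c+re^{i\theta})=c'+r'e^{i\alpha(\theta)}$, where $\alpha$ is smooth and
increasing, and $\alpha(\theta+2\pi)=\alpha(\theta)+2\pi$. We extend $f$ to $D$
by
\[
f(c+\tau e^{i\theta})=c'+\frac{r'}{r}\,\tau e^{i\alpha(\theta)},
\qquad0\leq\tau\leq r.
\]
Doing this for every $D\in\cD$ gives a map on $\C\setminus K$, which we still
call $f$. It is locally Lipschitz, because the disks accumulate only on $K$. As
usual, $f_z=\frac12(f_x-if_y)$.

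\begin{proposition}\label{prop:upper}
The extended map satisfies
\[
\int_{B\setminus K}|f_z|\,dA\leq\frac{|B|+|B'|}2.
\]
\end{proposition}

\begin{proof}
In the above polar coordinates on $D$,
\[
f_z=\frac{e^{-i\theta}}2\Big(f_\tau-\frac i\tau f_\theta\Big)
=\frac{r'}{2r}\big(1+\alpha'(\theta)\big)e^{i(\alpha(\theta)-\theta)}.
\]
The function $\alpha'$ is non-negative and has mean value $1$. Hence
\[
\int_D|f_z|\,dA=\pi rr'\leq\frac{|D|+|D'|}2.
\]
On $B\cap\Omega$ we have $|f_z|=|f'|\leq\frac12(1+|f'|^2)$. Adding up and using
\eqref{eq:target} gives the claim.
\end{proof}

\subsection{Oscillation estimate}

The gaps between neighboring disks of $\cD_k$ are comparable in length to the
range of the shift $t$. This allows us to choose a good shift by averaging.

\begin{proposition}\label{prop:oscillation}
There is an absolute constant $C$ such that for every $k$ we can find
$t\in[0,s_{k+1}]$ with
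\[
\sum_{Q\in\cQ_k}\big(\diam f(\partial Q^t)\big)^2\leq C|B'|.
\]
\end{proposition}

\begin{proof}
Let $D_1,\ldots,D_4\in\cD_k$ be the disks centered at the vertices of
$Q\in\cQ_k$. By Lemma \ref{lem:shift},
\[
\diam f(\partial Q^t)\leq\sum_{j=1}^4\diam D_j'
+\int_{\Omega\cap\partial Q^t}|f'|\,|dz|,
\]
and $\Omega\cap\partial Q^t$ has length at most $56s_{k+1}$. We square, apply
the Cauchy--Schwarz inequality, and sum over $Q$. Each disk occurs for at most
two squares, so
\begin{equation}\label{eq:squared}
\begin{split}
&\sum_{Q\in\cQ_k}\big(\diam f(\partial Q^t)\big)^2\\
&\qquad\leq C_0\Big(\sum_{D\in\cD_k}|D'|
+s_{k+1}\sum_{Q\in\cQ_k}\int_{\Omega\cap\partial Q^t}|f'|^2\,|dz|\Big)
\end{split}
\end{equation}
with an absolute constant $C_0$.

As $t$ runs through $[0,s_{k+1}]$, the lower sides of the squares $Q^t$ move
with unit normal speed and sweep out parallelograms in $B$ with disjoint
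interiors. The same holds for the upper, the left and the right sides. By
Fubini's theorem,
\[
\int_0^{s_{k+1}}\sum_{Q\in\cQ_k}\int_{\Omega\cap\partial Q^t}|f'|^2\,|dz|\,dt
\leq4\int_{B\cap\Omega}|f'|^2\,dA.
\]
By \eqref{eq:target}, the mean of the right side of \eqref{eq:squared} over
$t\in[0,s_{k+1}]$ is therefore at most $4C_0|B'|$. The claim follows with
$C=4C_0$.
\end{proof}

\subsection{Green's formula and the area theorem}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Fix $k$, take $t$ from Proposition \ref{prop:oscillation}, and let
$G=B\setminus\bigcup_{Q\in\cQ_k}Q^t$. This is a disk with finitely many
disjoint closed rectangles removed. Its closure misses $K$ by Lemma
\ref{lem:shift}, so $f$ is Lipschitz near $\overline G$. Green's formula gives
\begin{equation}\label{eq:green}
\frac i2\int_{\partial B}f\,d\bar z
=\int_Gf_z\,dA+\sum_{Q\in\cQ_k}\frac i2\int_{\partial Q^t}f\,d\bar z.
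\end{equation}
Here all curves are positively oriented, so the integrals over common sides of
adjacent squares cancel.

On $\partial B$ we have $d\bar z=-R^2z^{-2}\,dz$. By \eqref{eq:laurent}, the
left side of \eqref{eq:green} thus equals $\pi R^2=|B|$. Since
$\int_{\partial Q^t}d\bar z=0$, we may subtract a constant from $f$ in each
term of the sum. The absolute value of the sum is therefore at most
\[
2s_k\sum_{Q\in\cQ_k}\diam f(\partial Q^t)
\leq2\big(s_k^2\,\#\cQ_k\big)^{1/2}\big(C|B'|\big)^{1/2},
\]
which tends to $0$ as $k\to\infty$ by \eqref{eq:smallarea}. Now
\eqref{eq:green} and Proposition \ref{prop:upper} yield
\[
|B|\leq\int_{B\setminus K}|f_z|\,dA\leq\frac{|B|+|B'|}2,
\]
that is, $|B|\leq|B'|$. On the other hand, the computation in the classical
area theorem gives
\[
|B'|=\frac1{2i}\int_{\partial B}\bar f\,f'\,dz
=|B|-\pi\sum_{n=1}^\infty n|a_n|^2R^{-2n}.
\]
Hence $a_n=0$ for every $n$. So $f$ is the identity near $\infty$, and
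therefore on the connected set $\Omega$. This proves Theorem \ref{thm:rigid},
and with it Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The construction of $\Omega$ and the proof of its rigidity used only that $F$
is non-empty, compact and disjoint from $\mathbb Q$. By Baire's theorem, every
compact nowhere dense subset of $\R$ has a translate which is disjoint from
$\mathbb Q$. Consequently, for \emph{every} Cantor set $F\subset\R$, however
thick, there are a Cantor set $E\subset\R$ and a rigid circle domain whose
point boundary components form the set $F\times E$.
\end{remark}

\end{document}
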